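\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Hm}{\mathcal H_{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{myth}{Theorem}[section]
\newtheorem{myprop}{Proposition}[section]
\newtheorem{mylem}{Lemma}[section]
\newtheorem{mycor}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}
\title[Isoperimetric sets for infinite product measures]
{Uniqueness and convexity of isoperimetric sets\\
for infinite product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\mu=e^{Ax\cdot x}dx$, where $A$ is any positive semidefinite
matrix. We prove that, among all sets with given $\mu$-measure, exactly
one has least $\mu$-perimeter, up to translations along the kernel of
$A$. This set is smooth and strictly convex. The same holds for products
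of radial log-convex densities whose logarithms have nondecreasing
second radial derivative. An example shows that the last condition
cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Symmetrization methods reduce a-priori estimates for equations such as
$$
-\dv\big(e^{V}|\nabla u|^{p-2}\nabla u\big)=fe^{V}
$$
to an isoperimetric problem for the measure $d\mu=e^Vdx$ on $\R^n$,
$n\ge2$. If $P_\mu(M)=\int_{\partial M}e^V\,d\Hm$ denotes the weighted
perimeter, the problem is to find the {\sl isoperimetric sets}, that is,
the sets which attain
\begin{equation}\label{im}
I_\mu(m):=\inf\{P_\mu(M):\ \mu(M)=m\},\qquad m>0 .
\end{equation}

For $V=c|x|^2$, $c>0$, Brock, Mercaldo and Posteraro \cite{BMP} proved
that the ball centered at the origin is the only isoperimetric set. The
inequality goes back to Borell \cite{Bo}, and the full statement was
found independently by Rosales, Ca\~nete, Bayle and Morgan \cite{RCBM}.
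After partial results (see e.g.\ \cite{FM}), Chambers \cite{Ch} showed
that centered balls are isoperimetric for every smooth, radial and convex
$V$. Fusco and La Manna \cite{FL} gave a quantitative version, and Bai
and Xia \cite{BX1,BX2} recently classified the compact embedded, and the
compact stable, critical hypersurfaces for $V=c|x|^2$.

In all these results the density is radial. For a density such as
$e^{x_1^2+2x_2^2+\dots+nx_n^2}$, isoperimetric sets exist \cite{MP}, and
Steiner symmetrization \cite{BMP} shows that they are symmetric w.r.t.\
the coordinate hyperplanes. But there is no explicit candidate, and to our
knowledge neither their uniqueness nor their convexity was known.

In this paper we prove both. Let
$\R^n=\R^{n_1}\times\dots\times\R^{n_q}$, $x=(x^1,\dots,x^q)$, and
\begin{equation}\label{V}
V(x)=V_1(|x^1|)+\dots+V_q(|x^q|),
\end{equation}
where we assume:
\begin{itemize}
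\item[(H1)] each $V_i\in C^\infty(\R)$ is even, and is either strictly
convex or constant;
\item[(H2)] each $V_i''$ is nondecreasing on $[0,+\infty)$.
\end{itemize}
After a rotation, this includes every positive semidefinite quadratic
form. Other examples are $\sum c_jx_j^{2k_j}$, with $c_j\ge0$ and
$k_j\in\mathbb N$, and $|x^1|^4+\cosh|x^2|$.

Our main result is the following (see Theorem \ref{main}). {\sl For every
$m>0$ there is a bounded smooth convex set $K_m$, with positive principal
curvatures and $\mu(K_m)=m$, such that
\begin{equation}\label{pm}
P_\mu(M)\ge P_\mu(K_m)\quad\text{whenever }\mu(M)=m .
\end{equation}
Equality holds only if $M=K_m$, up to translations along the factors on
which $V$ is constant.} We also characterize $K_m$: it is the only bounded
smooth convex set of measure $m$ which is invariant under
$O(n_1)\times\dots\times O(n_q)$ and has constant weighted mean curvature.
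By uniqueness, $K_m$ has all the symmetries of $V$. So for $V=c|x|^2$ we
recover the isoperimetric theorem of \cite{BMP} with its equality case.

If $q=1$, then (H2) is superfluous by Chambers' theorem. For products the
situation is different. We give a strictly log-convex product density in
the plane whose large isoperimetric sets are not convex (see Proposition
\ref{example}).

The core of the proof is to show that a symmetric convex set $K$ with
constant weighted mean curvature $\lambda$ is the unique minimizer for its
own measure. If $\lambda$ is at least the Cheeger constant of $K$, this
follows from a maximum principle for a two-point function which was used
by De Philippis and Goldman \cite{DG}. The role of this threshold is
familiar from the theory of calibrable sets \cite{ACC}. Below the
threshold we solve the singular problem
\begin{equation}\label{bvp}
\begin{cases}
\displaystyle
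-e^{-V}\dv\Big(\frac{e^V\nabla r}{\sqrt{1+|\nabla r|^2}}\Big)
=\lambda+\frac1{r\sqrt{1+|\nabla r|^2}}&\text{in }K,\\[3mm]
r=0&\text{on }\partial K,
\end{cases}
\end{equation}
and we show that $r^2+|x|^2$ is concave, using the convex envelope method
of Alvarez, Lasry and Lions \cite{ALL}. This allows us to adapt Gromov's
mass transportation proof of the classical isoperimetric inequality (see
\cite{FMP}). Here a competitor is transported onto the image of $\mu|_K$
under $-\nabla r$, rather than onto $K$. Finally, the sets $K_m$ are
obtained by deforming the density, in the manner of Caffarelli and Friedman
\cite{CF}.

The paper is organized as follows. Section 2 contains notation and
elementary facts. In Section 3 we treat symmetrization, existence and
regularity. Convex sets with constant weighted mean curvature are studied
in Section 4. The main theorem and the example are proved in Section 5.

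\section{Notation and preliminaries}

Throughout, $V$ is given by \eqref{V} and satisfies (H1). We normalize
$V_i(0)=0$, so that $V\ge0$. Coordinates are denoted by $x_j$ and blocks by
$x^i$. Sets which differ by a null set are identified, and $C$ denotes a
constant which may change from line to line. We write
$\dv_\mu h=\dv h+\nabla V\cdot h$ and
$$
P_\mu(M)=\sup\Big\{\int_M\dv_\mu h\,d\mu:\
h\in C^1_0(\R^n,\R^n),\ |h|\le1\Big\}.
$$
We refer to \cite{Ma} for sets of finite perimeter.

A set or a function is called {\sl symmetric} if it is invariant under
$O(n_1)\times\dots\times O(n_q)$. A set $E$ is called {\sl solid} if
$x\in E$ and $|y^i|\le|x^i|$ for all $i$ imply $y\in E$. Symmetric convex
sets are solid, and the class of solid sets is closed under local
convergence in measure.

For a smooth open set, $\nu$ is the outer normal, $W=d\nu$ the second
fundamental form, $H=\tr W$, and $H_\mu=H+\nabla V\cdot\nu$ the weighted
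mean curvature. On the boundary we use the operator
$$
Lf=\Delta f+\nabla V\cdot\nabla f+\big(|W|^2-D^2V(\nu,\nu)\big)f ,
$$
where $f$ is differentiated tangentially. If $H_\mu\equiv\lambda$, the
second variation of $P_\mu-\lambda\mu$ with normal velocity $f$ is
$-\int fLf\,e^Vd\Hm$ (see \cite{RCBM}).

For $\xi\in\R^n$ we introduce the convex cone
$$
\C(\xi)=\{x:\ x^i\cdot\xi^i=|x^i||\xi^i|\ \text{ for all } i\}.
$$
By rotating each block separately one checks the following facts.

\noindent{\bf 1)} If $f$ is symmetric and $x$ minimizes $f(x)-\xi\cdot x$
on a symmetric set, then $x\in\C(\xi)$. In particular, if $f$ is symmetric
and convex, then $x\in\C(\nabla f(x))$ and $\nabla f(x)\in\C(x)$.

\noindent{\bf 2)} If $E$ is smooth and solid, then $x\in\C(\nu(x))$ for
$x\in\partial E$.

Assumption (H2) enters only through the next lemma.

\begin{mylem}\label{sign}
Assume {\rm (H2)}. Then $x\cdot\nabla V(x)$ is convex on $\R^n$, and
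$D^3V(x)(\xi,\cdot,\cdot)\ge0$ for $x\in\C(\xi)$. In particular,
$\xi\cdot\nabla V$ is convex on $\C(\xi)$, and
\begin{equation}\label{breg}
\xi\cdot\big(\nabla V(y)-\nabla V(x)-D^2V(x)(y-x)\big)\ge0
\quad\forall\, x,y\in\C(\xi).
\end{equation}
\end{mylem}

\begin{proof}
On $[0,+\infty)$ the function $V_i'$ is convex and nondecreasing, and
$V_i'(0)=0$. Hence $tV_i'(t)$ is convex and nondecreasing, which gives the
first assertion. Moreover $V_i''(t)$ and $V_i'(t)/t$ are nondecreasing.
These are the eigenvalues of the Hessian of $V_i(|x^i|)$ at $|x^i|=t$, and
the eigenspaces are constant along rays. Therefore $s\mapsto D^2V(x+s\xi)$
is nondecreasing for $s\ge0$ if $x\in\C(\xi)$.
\end{proof}

\begin{mylem}\label{elem}
If $\mu(M)<\infty$, then for all $j$ and all $\varepsilon>0$,
\begin{gather}
\mu(M\cap\{|x_j|<\varepsilon\})\le\varepsilon P_\mu(M),\qquad
\int_M|V_{x_j}|\,d\mu\le P_\mu(M),\label{slab}\\
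\mu(M)^{1-1/n}\le C(n)P_\mu(M).\label{rough}
\end{gather}
\end{mylem}

\begin{proof}
Let $f(t)=\max\{-1,\min\{1,t/\varepsilon\}\}$ and $h=f(x_j)e_j$. Both terms
of $\dv_\mu h=f'+fV_{x_j}$ are nonnegative. Since $\mu(M)<\infty$, cutting
off and smoothing $h$ gives $\int_M\dv_\mu h\,d\mu\le P_\mu(M)$. This yields
the first inequality in \eqref{slab}, and the second as $\varepsilon\to0$.
Thus the total variation of $e^V\chi_M$ is at most $(n+1)P_\mu(M)$, and
\eqref{rough} follows from Sobolev's inequality and $e^V\ge1$.
\end{proof}

\section{Isoperimetric sets for product measures}

In this section (H2) is not used.

\subsection{Symmetrization}

Fix $i$ and write $x=(z,x')$ with $z=x^i$, and $\mu=\mu^i\otimes\mu'$. Let
$M^{*i}$ be obtained from $M$ by replacing each slice $M(x')$ by the
centered ball of $\R^{n_i}$ with the same $\mu^i$-measure. Centered balls
are isoperimetric for $\mu^i$, and they are the only isoperimetric sets if
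$V_i$ is strictly convex. See \cite{BMP,RCBM} for $n_i=1$ and \cite{Ch} for
$n_i\ge2$. The following consequence is of a known type (cf.\
\cite{BMP,MHH}).

\begin{mylem}\label{symm}
Let $\mu(M)$ and $P_\mu(M)$ be finite. Then $P_\mu(M^{*i})\le P_\mu(M)$. If
equality holds and $V_i$ is strictly convex, then $M=M^{*i}$.
\end{mylem}

\begin{proof}
We may assume $q\ge2$. Let $\rho$ be the density of $\mu'$, and set
$w(x')=\mu^i(M(x'))$ and $b(x')=P_{\mu^i}(M(x'))$. By the coarea formula and
the divergence theorem, the vector measure $(b\,dx',-Dw)$ is the projection
onto the $x'$-space of the measure $(|\nu_z|,\nu_{x'})e^{V_i}\Hm$ on the
reduced boundary of $M$. Writing $Dw=\nabla w\,dx'+D^sw$, we get
\begin{equation}\label{s1}
P_\mu(M)\ge\int\sqrt{b^2+|\nabla w|^2}\,d\mu'+\int\rho\,d|D^sw| .
\end{equation}
In computing $P_\mu(M^{*i})$ we may average the test field over $O(n_i)$.
So let $h=(\alpha z/|z|,\beta)$, where $\alpha$ and $\beta$ are functions of
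$t=\mu^i(B_{|z|})$ and $x'$. With $I_{\mu^i}(0)=0$,
$$
\int_{M^{*i}}\dv_\mu h\,d\mu=\int\Big(\alpha(w,x')I_{\mu^i}(w)
+\int_0^w\dv_{\mu'}\beta(t,x')\,dt\Big)d\mu' .
$$
For smooth $w$ the second term contributes
$-\int\beta(w,x')\cdot\nabla w\,d\mu'$. In general, by mollifying $w$, it
contributes at most this quantity plus $\int\rho\,d|D^sw|$. Hence
$P_\mu(M^{*i})$ is at most the right-hand side of \eqref{s1} with $b$
replaced by $I_{\mu^i}(w)\le b$. Equality of the perimeters forces
$b=I_{\mu^i}(w)$ a.e., so that almost every nontrivial slice is
isoperimetric.
\end{proof}

These operations preserve measure and inclusions. Applying them for
$i=1,\dots,q$ in turn produces a solid set.

\subsection{Existence and regularity}

Suppose that $P_\mu(E)\le P_\mu(F)+C\mu(E\Delta F)$ whenever $E\Delta F$
lies in a small ball. Then $E$ is locally an {\sl almost minimizer} of the
Euclidean perimeter, and the following facts hold (see \cite{Ta,Ma}).
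Tangent cones of $E$ are perimeter minimizing, and $\partial E$ is
$C^{1,\alpha}$ near each point at which a tangent cone is a half-space. If
uniformly bounded almost minimizers, with uniform constants, converge in
measure to a set without singular points, then their boundaries converge in
$C^{1,\alpha}$. When the weighted mean curvatures are constant, Schauder
estimates improve $C^{1,\alpha}$ to $C^\infty$ in both statements.

\begin{mylem}\label{reg}
A solid almost minimizer has no singular points.
\end{mylem}

\begin{proof}
Consider the following property of a set $F$: for each $j$, either
$\partial_j\chi_F$ has one sign, or the slices of $F$ in direction $e_j$ are
centered intervals. Solid sets have this property, and it passes to
blow-ups at any point. So, if there were a singular point, Federer's
dimension reduction would give a minimizing cone $F$ with this property
which is isometric to $\R^l\times F'$, where $F'$ is singular exactly at its
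vertex.

The link $\Gamma$ of $\partial F'$ is a compact embedded minimal
hypersurface of a sphere. It is connected by Frankel's theorem, and it is
not totally geodesic. On $\Gamma$ we have $\Delta\nu_j+|W|^2\nu_j=0$. If
$\nu_j$ has one sign, it is therefore constant, and then zero. Thus in every
coordinate direction the slices of $F$ are centered intervals, possibly
empty or equal to $\R$. Since $F$ has interior points, it contains a
neighborhood of $0$. Hence $F=\R^n$, a contradiction.
\end{proof}

\begin{mylem}\label{comp}
Let $m>0$ and $d\mu_s=e^{sV}dx$, $s\in[0,1]$. For each $s$ there is a solid
isoperimetric set of $\mu_s$-measure $m$. Every such set is bounded and
smooth, and has constant $H_{\mu_s}$. If $s_l\to s$ and $E_l$ are such sets
for $\mu_{s_l}$, then a subsequence converges smoothly to such a set for
$\mu_s$.
\end{mylem}

\begin{proof}
If $E$ is solid and $\mu_s(E)\le m$, then $\prod_j|x_j|\le m$ on $E$. So a
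point of $E$ outside $[-T,T]^n$ has a coordinate smaller than
$(m/T)^{1/(n-1)}$ in modulus. By \eqref{slab},
\begin{equation}\label{tight}
\mu_s(E\setminus[-T,T]^n)\le n(m/T)^{1/(n-1)}P_{\mu_s}(E).
\end{equation}
Existence now follows from Lemma \ref{symm}, local compactness and lower
semicontinuity. Likewise, a subsequence of $E_l$ converges locally in
measure to a solid set $E$ with $\mu_s(E)=m$.

Choose $h\in C_0^\infty(\R^n,\R^n)$ with
$\int_E\dv_{\mu_s}h\,d\mu_s\neq0$. Correcting the measure of competitors by
the flow of $h$, we find $C,\eta>0$ such that, for large $l$,
\begin{equation}\label{almost}
P_{\mu_{s_l}}(E_l)\le P_{\mu_{s_l}}(F)+C|\mu_{s_l}(F)-m|
\quad\text{if }\mu_{s_l}(F\Delta E_l)<\eta .
\end{equation}
By \eqref{tight}, $g_l(t)=\mu_{s_l}(E_l\setminus B_t)$ tends to $0$ as
$t\to\infty$, uniformly in $l$. We take $F=E_l\cap B_t$ in \eqref{almost}
and apply \eqref{rough} to $E_l\setminus B_t$. This gives
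$g_l^{1-1/n}\le C(g_l-g_l')$, and hence $g_l^{1-1/n}\le-2Cg_l'$, for a.e.\
large $t$. So the sets $E_l$ are uniformly bounded.

Applied to a constant sequence, this argument and Lemma \ref{reg} prove the
second assertion. Comparison with dilates of a solid isoperimetric set for
$\mu_s$ shows that $\limsup I_{\mu_{s_l}}(m)\le I_{\mu_s}(m)$. Hence $E$ is
isoperimetric, so it is smooth, and the convergence is smooth by
\eqref{almost}.
\end{proof}

\section{Convex sets with constant weighted mean curvature}

In this section we assume (H1) and (H2). We call $K$ a {\sl critical body}
if it is a nonempty, bounded, open, smooth, symmetric and convex set with
$H_\mu\equiv\lambda$ for some constant $\lambda$. At a point of $\partial K$
farthest from the origin we have $W>0$ and $\nabla V\cdot\nu\ge0$, so that
$\lambda>0$. The Cheeger constant of $K$ is
$$
c(K)=\inf\{P_\mu(F)/\mu(F):\ F\subset K,\ \mu(F)>0\},
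$$
and this infimum is attained, by \eqref{rough}. Our aim is the following
result.

\begin{myth}\label{key}
Let $K$ be a critical body, and let $E$ be a solid isoperimetric set with
$\mu(E)=\mu(K)$. Then $E=K$.
\end{myth}

\subsection{Two differential inequalities}

\begin{mylem}\label{strict}
On the boundary of a critical body, $W>0$.
\end{mylem}

\begin{proof}
We insert $H=\lambda-\nabla V\cdot\nu$ into Simons' identity
$\Delta W=\nabla^2H+HW^2-|W|^2W$ and use the Codazzi equations. If $G$ is the
tangential part of $D^2V$, we obtain
$$
LW+GW+WG-\lambda W^2=-D^3V(\nu,\cdot,\cdot)\le0,
$$
by Lemma \ref{sign}. Hence the least principal curvature $\kappa\ge0$
satisfies $\Delta\kappa+\nabla V\cdot\nabla\kappa\le C\kappa$ in the barrier
sense. It is positive somewhere, and so everywhere by the strong maximum
principle.
\end{proof}

\begin{mylem}\label{two}
Let $F$ be smooth and solid with $H_\mu\equiv\lambda$. Let $\Sigma'$ be a
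piece of smooth hypersurface with normal $\nu'$, second fundamental form
$W'>0$ and weighted mean curvature $H'_\mu$. On an open part of $\partial F$
let $y=y(x)\in\Sigma'$ be a smooth map with $\nu'(y)=\nu(x)$, and set
$S=(y-x)\cdot\nu$. Then, at each point where $y\in\C(\nu)$,
\begin{equation}\label{LS}
LS\ge\lambda-H'_\mu(y)+\mathcal D,\qquad
\mathcal D:=\big|(W')^{-1/2}(W-W')\big|^2 .
\end{equation}
\end{mylem}

\begin{proof}
We have $dy=(W')^{-1}W$ and $\nabla S=W(y-x)^T$, where $T$ denotes the
tangential part. By the Codazzi equations,
$$
\Delta S=\nabla H\cdot(y-x)+\tr\big(W(W')^{-1}W\big)-H-|W|^2S .
$$
Moreover $\nabla H=-(D^2V\nu)^T-W(\nabla V)^T$ and
$\tr(W(W')^{-1}W)=\mathcal D+2H-\tr W'$. It follows that
\begin{align*}
LS&=\mathcal D+H-\tr W'-D^2V(x)(\nu,y-x)\\
&=\mathcal D+\lambda-H'_\mu(y)
+\nu\cdot\big(\nabla V(y)-\nabla V(x)-D^2V(x)(y-x)\big),
\end{align*}
and we conclude by \eqref{breg}.
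\end{proof}

\subsection{The case $\lambda\ge c(K)$}

\begin{proof}[Proof of Theorem \ref{key} when $\lambda\ge c(K)$]
Set $\mathcal E=P_\mu-\lambda\mu$.

{\bf 1)} {\sl Let $F\subset K$ be a solid set of positive measure which
minimizes $\mathcal E$ among the subsets of a neighborhood of $\overline F$.
Then $F=K$.}

Indeed, $F$ is smooth by Lemma \ref{reg}, and $H_\mu\equiv\lambda$ on
$\partial F$. We apply Lemma \ref{two} with $\Sigma'=\partial K$. Then
$S\ge0$ and $LS\ge\mathcal D$ on $\partial F$. Since the second variation is
nonnegative, $\mathcal D=0$ on $\{S>0\}$. In the interior of $\{S=0\}$ we
have $LS=0$, so $\mathcal D=0$ there too. By continuity $\mathcal D\equiv0$,
which means that $y-x$ is locally constant. Thus each component of
$\partial F$ is a translate of $\partial K$ contained in $\overline K$, and
$F=K$.

{\bf 2)} Let $\varphi>0$ be the first eigenfunction of $L$ on $\partial K$,
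$L\varphi=\Lambda\varphi$, where $\Lambda$ is the largest eigenvalue. Note
that $\varphi$ is symmetric. {\sl We claim that $\Lambda<0$.}

Since $\lambda\ge c(K)$, the minimum of $\mathcal E$ among subsets of $K$ is
attained by a set $F_0$ of positive measure. By Lemma \ref{symm} we may take
$F_0$ solid. Suppose that $\Lambda\ge0$. Let $h_K$ be the support function
of $K$. For $0\le s\le s_0$, with $s_0$ small,
$h_K-s\varphi\circ\nu^{-1}$ is the support function of a smooth symmetric
convex set $K^s$ with positive curvatures. Lemma \ref{two}, applied on
$\partial K$ with $S=-s\varphi$, gives $H_\mu\ge\lambda$ on $\partial K^s$.
These hypersurfaces foliate $\overline K\setminus K^{s_0}$, and their unit
normal field $\mathbf n$ satisfies $\dv_\mu\mathbf n\ge\lambda$. The
divergence theorem on $F_0\setminus K^{s_0}$ yields
$$
P_\mu(F_0)-P_\mu(F_0\cap K^{s_0})\ge\lambda\,\mu(F_0\setminus K^{s_0}).
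$$
So $F_0\cap K^{s_0}$ also minimizes $\mathcal E$ among subsets of $K$. It is
solid, it contains a neighborhood of $0$, and its closure lies in $K$. This
contradicts {\bf 1)}.

{\bf 3)} No $V_i$ is constant. Otherwise translation invariance would give
$L\nu_j=0$ for some $j$, and so $\Lambda\ge0$. By Lemma \ref{sign} the
functions $V_i'$ are convex on $[0,+\infty)$, so $|\nabla V|\to\infty$ at
infinity. Then \eqref{slab} gives $2\lambda\mu(M)\le P_\mu(M)+C$ for all
sets of finite measure. By Lemma \ref{symm} and \eqref{tight}, $\mathcal E$
has a solid minimizer among these sets. {\sl We claim that every solid
minimizer $G$ lies in $K$.}

If $\mu(G)>0$, then $G$ is isoperimetric. Hence it is bounded and smooth,
and $H_\mu\equiv\lambda$ on $\partial G$. Suppose that $G\not\subset K$.
Then
$$
s=\max\Big\{\frac{(y-x)\cdot\nu(x)}{\varphi(x)}:\
x\in\partial K,\ y\in\overline G\Big\}>0 .
$$
Let $(x,y)$ be a maximum point. Then $y\in\partial G\cap\C(\nu(x))$, the
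normal of $G$ at $y$ is $\nu(x)$, and $W_G(y)\ge0$. Choose
$\Sigma'\subset\overline G$ tangent to $\partial G$ at $y$, with
$W'=W_G(y)+\varepsilon I$ there. Then $S\le s\varphi$ near $x$, with
equality at $x$. By \eqref{LS},
$$
-(n-1)\varepsilon\le LS(x)\le s\Lambda\varphi(x),
$$
which is false for small $\varepsilon$.

{\bf 4)} By {\bf 3)}, $F_0$ minimizes $\mathcal E$ among all sets of finite
measure, so $F_0=K$ by {\bf 1)}. Since $\mathcal E(E)\le\mathcal E(K)$, the
set $E$ is a solid minimizer too. Hence $E\subset K$, and $E=K$.
\end{proof}

\subsection{An auxiliary boundary value problem}

From now on let $\lambda<c(K)$. For a positive function $r$ we set
$$
v=\sqrt{1+|\nabla r|^2},\qquad X=-\frac{\nabla r}v,\qquad
a=I-X\otimes X=(I+\nabla r\otimes\nabla r)^{-1}.
$$
The equation in \eqref{bvp} is the case $\sigma=1$ of
\begin{equation}\label{eqs}
\tr(aD^2r)+\nabla V\cdot\nabla r+\sigma\Big(\lambda v+\frac1r\Big)=0 .
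\end{equation}
The left-hand side is nonincreasing in $r$, so the comparison principle
applies.

\begin{mylem}\label{exist}
Problem \eqref{bvp} has a symmetric solution
$r\in C(\overline K)\cap C^\infty(K)$ which is positive in $K$.
\end{mylem}

\begin{proof}
Let $\varepsilon\in(0,1]$ and $\sigma\in[0,1]$. We first estimate a positive
solution $r\in C^{2,\alpha}(\overline K)$ of \eqref{eqs} with
$r=\varepsilon$ on $\partial K$. By the minimum principle,
$r\ge\varepsilon$. The constants $C,C_0,C_1,\gamma$ below do not depend on
$\varepsilon$ or $\sigma$.

{\bf 1)} Let $\delta=(c(K)-\lambda)/2$ and $t>\max\{1,1/\delta\}$. We test
the equation $\dv_\mu X=\sigma(\lambda+1/(rv))$ with $(r-t)_+$. By the
coarea formula and the definition of $c(K)$,
$$
\int_{\{r>t\}}(|\nabla r|-1)\,d\mu\le(\lambda+\delta)\int_K(r-t)_+\,d\mu
\le\frac{\lambda+\delta}{c(K)}\int_{\{r>t\}}|\nabla r|\,d\mu .
$$
By Sobolev's inequality, $g(t)=\int_K(r-t)_+\,dx$ therefore satisfies
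$g\le C(-g')^{1+1/n}$, with $-g'=|\{r>t\}|\le|K|$. Hence $r\le C_0$.

{\bf 2)} Let $d$ be the distance to $\partial K$. Since $H_\mu=\lambda$, we
have $\Delta d+\nabla V\cdot\nabla d\le-\lambda+Cd$ near $\partial K$. Put
$b=C_1/\varepsilon$ and
$$
f(d)=b^{-1}\log\big(1+2be^{bC_0}d\big),\qquad 0\le d\le1/(2b).
$$
Then $f'\ge1$, $f''=-b(f')^2$, $df'\le1/b$ and $f(1/(2b))\ge C_0$. For the
function $\varepsilon+f(d)$, the left-hand side of \eqref{eqs} is at most
$$
\frac{f''}{1+(f')^2}+Cdf'+\lambda+\frac1\varepsilon
\le-\frac b2+\frac Cb+\lambda+\frac1\varepsilon<0,
$$
if $C_1$ is large. So $r\le\varepsilon+f(d)$ in this strip, and
\begin{equation}\label{bdry}
|\nabla r|\le2e^{C_0C_1/\varepsilon}\quad\text{on }\partial K .
\end{equation}

{\bf 3)} Let $\Gamma(r)=-\gamma/r$ with $\gamma\ge C_0C_1$. Suppose that
$\log|\nabla r|+\Gamma(r)$ has an interior maximum at a point where
$p:=|\nabla r|\ge2$. Rotate the coordinates so that $\nabla r=pe_1$ there.
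Then $\log r_{x_1}+\Gamma(r)$ has a local maximum at the same point. Hence
$r_{x_1x_1}=-\Gamma'p^2$ and $r_{x_1x_j}=0$ for $j>1$. Using \eqref{eqs} and
its $x_1$-derivative, we find
\begin{align*}
0&\ge\tr\big(aD^2(\log r_{x_1}+\Gamma(r))\big)\\
&=(\Gamma')^2\Big(\frac{2p^4}{v^4}-\frac{p^2}{v^2}\Big)
+\Gamma''\frac{p^2}{v^2}-V_{x_1x_1}
-\sigma\Gamma'\Big(\frac\lambda v+\frac1r\Big)+\frac\sigma{r^2}\\
&\ge\frac{\gamma^2}{3r^4}-\frac{3\gamma}{r^3}-\frac{\lambda\gamma}{r^2}-C .
\end{align*}
Since $r\le C_0$, this is impossible for large $\gamma$. Together with
\eqref{bdry} we obtain
\begin{equation}\label{grad}
|\nabla r|\le2e^{\gamma/r}\quad\text{in }\overline K .
\end{equation}

{\bf 4)} Fix $\varepsilon$. For $\sigma=0$ the constant $\varepsilon$ is a
solution, and the linearization of \eqref{eqs} is invertible by the maximum
principle. The above bounds give $C^{2,\alpha}$ estimates (see
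\cite[Chapters 6 and 13]{GT}). So the continuity method yields a solution
$r_\varepsilon$ for $\sigma=1$. It is unique, hence symmetric. By comparison,
$0\le r_\varepsilon-r_{\varepsilon'}\le\varepsilon-\varepsilon'$ for
$\varepsilon'<\varepsilon$. Thus $r_\varepsilon$ converges uniformly to a
function $r$ which vanishes on $\partial K$. On a ball $B_\rho(z)\subset K$,
the function $\eta(\rho^2-|x-z|^2)$ is a subsolution for small $\eta>0$.
Hence $r>0$ in $K$. By \eqref{grad} and interior estimates, $r$ is a smooth
solution in $K$.
\end{proof}

\begin{mylem}\label{convex}
The function $\psi=-\frac12(r^2+|x|^2)$ is convex on $\overline K$.
\end{mylem}

\begin{proof}
Let $R=rv$. Then
\begin{equation}\label{R}
R^2=r^2+|x+\nabla\psi|^2,\qquad X=\frac{x+\nabla\psi}R,\qquad
D^2\psi=-rD^2r-a^{-1},
\end{equation}
and the equation becomes
\begin{equation}\label{eqpsi}
\tr(aD^2\psi)=\lambda R-(n-1)-\nabla V\cdot(x+\nabla\psi).
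\end{equation}
Let $\psi_\delta=-\frac12((r+\delta)^2+|x|^2)$ for $\delta>0$. For this
function, with $R=(r+\delta)v$, the left-hand side of \eqref{eqpsi} exceeds
the right-hand side by $\delta/r$.

Let $\hat\psi$ be the convex envelope of $\psi$ on $\overline K$, and let
$\hat r=(-2\hat\psi-|x|^2)^{1/2}\ge r$. The function $\hat r$ is upper
semicontinuous. It vanishes on $\partial K$, since all boundary points are
extreme. Suppose that $\delta:=\max(\hat r-r)>0$, and let $z_0\in K$ be a
maximum point. Then $\psi_\delta\le\hat\psi$, with equality at $z_0$. Let
$\ell$ be the affine function tangent to $\psi_\delta$ at $z_0$, let
$p=\nabla\ell$, and put $R_0^2=(r(z_0)+\delta)^2+|z_0+p|^2$. Since $\hat\psi$
is convex, $\ell\le\hat\psi\le\psi$, and
\begin{equation}\label{ball}
0\le2(\psi-\ell)=R_0^2-r^2-|x+p|^2\quad\text{on }\overline K .
\end{equation}
We can write $z_0=\sum_{l\ge1}\theta_lz_l$ as a finite convex combination,
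with $\theta_l>0$, of points $z_l\in\overline K$ at which $\psi=\ell$. These
points belong to $\C(p)$.

Consider the unit vectors of $\R^{n+1}$
$$
\omega_0=\frac{(z_0+p,\ r(z_0)+\delta)}{R_0},\qquad
\omega_l=\frac{(z_l+p,\ r(z_l))}{R_0}\ne\omega_0 .
$$
If $z_l\in\partial K$, then \eqref{ball} shows that
$\omega_l=(\nu(z_l),0)$. Let $\pi:\R^{n+1}\to\R^n$ be the projection, and let
$O_l$ be the hyperplane reflection which exchanges $\omega_0$ and
$\omega_l$. Fix $\tau\perp\omega_0$. Since $O_l\tau\perp\omega_l$, there is
a smooth curve $\gamma_l$ with $\gamma_l(0)=z_l$ and
$\gamma_l'(0)=\pi O_l\tau$, which lies in $K$ if $z_l\in K$, and in
$\partial K$ otherwise. The vector $\pi O_l\tau-\pi\tau$ is a multiple of
$z_l-z_0$. Hence there are numbers $c_l$ with $\sum c_l=0$ such that
$$
\gamma_0(t)=\sum_l(\theta_l+tc_l)\gamma_l(t)
\quad\text{satisfies}\quad\gamma_0'(0)=\pi\tau .
$$
For small $|t|$ we have
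$$
(\psi_\delta-\ell)(\gamma_0(t))
\le\sum_l(\theta_l+tc_l)(\psi-\ell)(\gamma_l(t)),
$$
and each term vanishes at $t=0$ together with its first derivative.

We take second derivatives at $t=0$ and sum over an orthonormal basis of
vectors $\tau$ of $\omega_0^\perp$. Note that
$\sum_\tau\pi O_l\tau\otimes\pi O_l\tau=I-\pi\omega_l\otimes\pi\omega_l$. If
$z_l\in K$, then $\nabla\psi(z_l)=p$ and $R(z_l)=R_0$, and the coefficient of
$\theta_l$ is $\tr(aD^2\psi)(z_l)$. If $z_l\in\partial K$, it is
$R_0H(z_l)-(n-1)$, by \eqref{ball}. By \eqref{eqpsi} and $H_\mu=\lambda$, in
both cases it equals
$$
\lambda R_0-(n-1)-\nabla V(z_l)\cdot(z_l+p).
$$
By Lemma \ref{sign}, $\nabla V(x)\cdot(x+p)$ is convex on $\C(p)$. We
conclude that
$$
\tr(aD^2\psi_\delta)(z_0)\le\lambda R_0-(n-1)-\nabla V(z_0)\cdot(z_0+p).
$$
This contradicts the observation following \eqref{eqpsi}.
\end{proof}

We now set
\begin{gather*}
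u=-r,\qquad U=D^2u,\qquad k=\frac1{rv},\\
N=DX-kI,\qquad \mathbf f=D^2V\,X+k\nabla V,
\end{gather*}
so that $\dv_\mu X=\lambda+k$.

\begin{mylem}\label{field}
\ \\
{\bf 1)} $U>0$, and $N=QU$ with a symmetric matrix $Q\ge0$.\\
{\bf 2)} $k$ is bounded, $\nabla u:K\to\R^n$ is a diffeomorphism, and
\begin{equation}\label{PK}
P_\mu(K)=\int_K(\tr N+nk+\nabla V\cdot X)\,d\mu .
\end{equation}
{\bf 3)} If $Y\in C^1(K,\R^n)$ is bounded and $\tr(N\,DY)\ge0$, then
\begin{equation}\label{parts}
\int_K\tr(N\,DY)\,d\mu=\int_K\mathbf f\cdot Y\,d\mu .
\end{equation}
\end{mylem}

\begin{proof}
{\bf 1)} By Lemma \ref{convex} and \eqref{R}, $rU\ge a^{-1}$. Since
$DX=aU/v$, we can take $Q=(a-(rU)^{-1})/v$.

{\bf 2)} As in \eqref{ball}, convexity of $\psi$ gives
$|z+\nabla\psi(x)|\le R(x)$ for all $x,z\in K$. Choosing $\rho>0$ with
$B_\rho\subset K$, we get
\begin{equation}\label{Rlow}
1/k=R\ge\rho+|\nabla\psi| .
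\end{equation}
Thus $k$ is bounded and $v=R/r\to\infty$ at $\partial K$. So the injective
local diffeomorphism $\nabla u$ is proper, and hence onto. Since $r$ is
concave and positive, $X(x)\cdot(z-x)\le r(x)/v(x)$ for all $z\in K$. Also
$|X|\to1$ at $\partial K$. Therefore $X$ extends continuously by $X=\nu$ on
$\partial K$, and \eqref{PK} follows from the divergence theorem.

{\bf 3)} Differentiating $\dv_\mu X-k=\lambda$, we obtain
$$
\dv_\mu(NY)=\tr(N\,DY)-\mathbf f\cdot Y .
$$
Direct computation also gives $N^t\nabla r=r\nabla k$ and
$\nabla R=D^2\psi\,X$, where $N^t$ is the transpose. By \eqref{Rlow},
$$
|\nabla k|\le\frac{\Delta\psi}{R^2}
\le\sum_j\frac{\psi_{x_jx_j}}{\rho^2+\psi_{x_j}^2},
$$
and integration along coordinate lines shows that $\nabla k\in L^1(K)$. Let
$\chi_\varepsilon=\eta(r/\varepsilon)$, where $\eta$ is smooth and
nondecreasing, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Then
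$$
\Big|\int_K\chi_\varepsilon\dv_\mu(NY)\,d\mu\Big|
=\Big|\int_KY\cdot N^t\nabla\chi_\varepsilon\,d\mu\Big|
\le C\int_{\{r<2\varepsilon\}}|\nabla k|\,d\mu\longrightarrow0 .
$$
Since $\mathbf f$ is bounded, \eqref{parts} follows by monotone convergence.
\end{proof}

\subsection{The case $\lambda<c(K)$}

We use the following results of McCann \cite{Mc1,Mc2}. Given two absolutely
continuous measures on $\R^n$ with the same finite mass, there is a convex
function $\Phi$ whose gradient carries the first to the second, and
$\nabla\Phi$ is unique a.e.\ w.r.t.\ the first measure. At almost every such
point $\xi$, the Hessian $D^2\Phi(\xi)$ in the sense of Alexandrov is
positive definite and satisfies the Jacobian equation. Moreover, the
Legendre transform $\Phi^*$ has gradient $\xi$ and Hessian
$D^2\Phi(\xi)^{-1}$ at $\nabla\Phi(\xi)$. Recall also that the Hessians of
the mollifications of a convex function converge a.e.\ to its Alexandrov
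Hessian.

\begin{proof}[Proof of Theorem \ref{key} when $\lambda<c(K)$]
By Lemma \ref{comp}, $E$ is a bounded smooth open set. Let $\nabla\Phi$
carry the measure $(\nabla u)_\#(\mu|_K)$, which has a positive density on
$\R^n$, to $\mu|_E$. Then $\Phi$ is Lipschitz continuous on $\R^n$, and it is
symmetric by uniqueness. The map
$$
Y=\nabla\Phi\circ\nabla u
$$
carries $\mu|_K$ to $\mu|_E$. Since $X=\nabla u/v$, both $x$ and $Y(x)$
belong to $\C(X(x))$. Put $B=D^2\Phi(\nabla u)$ and $J=BU$. At a.e.\ point
of $K$, the matrix $J$ is diagonalizable with positive eigenvalues, and
$\det J=e^{V(x)-V(Y)}$. Hence
\begin{equation}\label{amgm}
\tr J^{-1}\ge n-\log\det J=n+V(Y)-V(x),
\end{equation}
with equality only if $J=I$.

Let $Z=\nabla\Phi^*/\sqrt{1+|\nabla\Phi^*|^2}$ on $E$. With the pointwise
divergence, we have
\begin{equation}\label{gromov}
P_\mu(E)\ge\int_E(\dv Z+\nabla V\cdot Z)\,d\mu .
\end{equation}
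Indeed, if $\Phi^*$ is replaced by a smooth convex function on $\R^n$, then
\eqref{gromov} holds and $\dv Z\ge0$. By Fatou's lemma, \eqref{gromov}
extends first to Lipschitz convex functions. It then extends to $\Phi^*$,
which coincides with $\sup_{|\xi|\le l}(\xi\cdot x-\Phi(\xi))$ on any given
compact subset of $E$ for large $l$.

Now $Z(Y)=X$ and $(\dv Z)(Y)=\tr(aB^{-1})/v=\tr(DX\,J^{-1})$. So
\eqref{gromov} reads
\begin{equation}\label{t1}
P_\mu(E)\ge\int_K\big(\tr(NJ^{-1})+k\tr J^{-1}
+\nabla V(Y)\cdot X\big)\,d\mu .
\end{equation}
Since $N=QU$ with $Q\ge0$,
\begin{equation}\label{t2}
\tr\big(N(J^{-1}+J-2I)\big)=\tr\big(Q\,(I-UB)B^{-1}(I-BU)\big)\ge0 .
\end{equation}
We apply \eqref{parts} to the identity map and to
$\nabla\Phi_\varepsilon\circ\nabla u$, where $\Phi_\varepsilon$ is a
mollification of $\Phi$. This is allowed because $\tr(QU)\ge0$ and
$\tr(QU\,D^2\Phi_\varepsilon\,U)\ge0$. By Fatou's lemma,
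$$
\int_K\tr N\,d\mu=\int_K\mathbf f\cdot x\,d\mu,\qquad
\int_K\tr(NJ)\,d\mu\le\int_K\mathbf f\cdot Y\,d\mu .
$$
Together with \eqref{t2} this gives
\begin{equation}\label{t3}
\int_K\tr(NJ^{-1})\,d\mu\ge\int_K\big(\tr N-\mathbf f\cdot(Y-x)\big)\,d\mu .
\end{equation}
Combining \eqref{PK}, \eqref{amgm}, \eqref{t1} and \eqref{t3}, we arrive at
\begin{align*}
P_\mu(E)-P_\mu(K)\ge{}&\int_Kk\big(\tr J^{-1}-n+\log\det J\big)\,d\mu\\
&+\int_Kk\big(V(Y)-V(x)-\nabla V(x)\cdot(Y-x)\big)\,d\mu\\
&+\int_KX\cdot\big(\nabla V(Y)-\nabla V(x)-D^2V(x)(Y-x)\big)\,d\mu .
\end{align*}
The three integrands are nonnegative, by \eqref{amgm}, by the convexity of
$V$, and by \eqref{breg}. Since $E$ is isoperimetric and $k>0$, it follows
that $J=I$ a.e.

This means that $D^2\Phi=D^2u^*$ a.e., where $u^*$ is the smooth Legendre
transform of $u$. The distributional Hessian of $\Phi$ dominates its
Alexandrov Hessian, so the symmetric function $\Phi-u^*$ is convex. Its
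gradient at $\nabla u(x)$ is $Y-x$, and hence $Y-x\in\C(X)$. For a.e.\ $x$
all blocks of $X$ are nonzero, and then $|Y^i|\ge|x^i|$ for all $i$. Since
$Y\in E$ and $E$ is solid, $x\in E$. Thus $K\subset E$, and $K=E$ because the
measures agree.
\end{proof}

\section{The isoperimetric inequality}

Let $\mathcal Z$ denote the sum of those factors $\R^{n_i}$ for which $V_i$
is constant.

\begin{myth}\label{main}
Let $n\ge2$ and $d\mu=e^Vdx$, where $V$ is given by \eqref{V} and satisfies
{\rm (H1)} and {\rm (H2)}. For every $m>0$ there is exactly one critical
body $K_m$ with $\mu(K_m)=m$. Its principal curvatures are positive, and it
is invariant under every orthogonal map which preserves $V$. Every
measurable set $M$ with $\mu(M)=m$ satisfies
$$
P_\mu(M)\ge P_\mu(K_m),
$$
with equality if and only if $M=K_m+z$ for some $z\in\mathcal Z$.
\end{myth}

\begin{proof}
Let $\mathcal T$ be the set of $s\in[0,1]$ for which $\mu_s$ has a critical
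body of measure $m$. By Theorem \ref{key} and Lemma \ref{comp}, such a body
is the only solid isoperimetric set of $\mu_s$-measure $m$. Clearly
$0\in\mathcal T$.

Let $s_l\to s$. If $s_l\in\mathcal T$, then by Lemma \ref{comp} a subsequence
of the corresponding bodies converges smoothly to a convex solid
isoperimetric set for $\mu_s$. So $\mathcal T$ is closed. If instead
$s\in\mathcal T$, then solid isoperimetric sets for $\mu_{s_l}$ converge
smoothly to the critical body for $\mu_s$. By Lemma \ref{strict} they are
convex for large $l$. So $\mathcal T$ is open, and therefore
$1\in\mathcal T$. This proves the existence and uniqueness of $K_m$, and the
inequality.

For the equality case, split the factors on which $V$ is constant into
one-dimensional ones. The set $K_m$ remains a critical body. Let $M_0=M$ be
isoperimetric and put $M_i=(M_{i-1})^{*i}$. All these sets are
isoperimetric, and $M_q=K_m$. Suppose that $M_i$ is a translate of $K_m$
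along $\mathcal Z$. If $V_i$ is strictly convex, then $M_{i-1}=M_i$ by Lemma
\ref{symm}.

If $V_i$ is constant, then $M_i$ is the ordinary Steiner symmetral of
$M_{i-1}$. Steiner's inequality for the Euclidean perimeter holds in every
Borel cylinder parallel to the direction of symmetrization, and $e^V$ is
constant in this direction. So equality of the weighted perimeters implies
equality of the Euclidean ones. Now $M_i$ has a connected open projection,
slices of positive length over it, and vertical tangent planes only on an
$\Hm$-null set. Under these conditions, equality in Steiner's inequality
forces $M_{i-1}$ to be a translate of $M_i$ in the direction of
symmetrization \cite[Theorem 1.3]{CCF}.

By downward induction, $M=K_m+z$ with $z\in\mathcal Z$. The converse is
obvious. Finally, if an orthogonal map $O$ preserves $V$, then $OK_m=K_m+z$.
Both $K_m$ and $OK_m$ are bounded and invariant under $x\mapsto-x$, so $z=0$.
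\end{proof}

Diagonalizing a quadratic form, we obtain the following special case. Its
proof involves only one-dimensional factors, so it does not depend on
\cite{Ch}.

\begin{mycor}
Let $A$ be a symmetric positive semidefinite matrix and
$d\mu=e^{Ax\cdot x}dx$. For every $m>0$, problem \eqref{im} has exactly one
solution, up to translations along $\ker A$. It is bounded, smooth and
convex, with positive principal curvatures. After centering, it is invariant
under all orthogonal maps which commute with $A$. In particular, for $A=cI$,
$c>0$, it is the ball centered at the origin.
\end{mycor}

We conclude by showing that (H2) cannot be omitted from Theorem \ref{main}.

\begin{myprop}\label{example}
Let $n=2$, $1<p<3/2$, and
$$
V(x)=(1+x_1^2)^{p/2}+(1+x_2^2)^{p/2}-2 .
$$
Then {\rm (H1)} holds, but for large $m$ no isoperimetric set of measure $m$
is convex.
\end{myprop}

\begin{proof}
By Lemmas \ref{symm} and \ref{comp}, isoperimetric sets are solid, bounded
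and smooth. Suppose that they are convex along a sequence $m\to\infty$. Their
boundaries $\partial K$ have curvature
\begin{equation}\label{kappa}
\kappa=\lambda-\nabla V\cdot\nu\ge0 .
\end{equation}
At a maximum or minimum point of $V$ on $\partial K$ we have
$\nabla V=|\nabla V|\nu$, so that $|\nabla V|\le\lambda$ there. In particular
$\lambda\to\infty$. Define $T$ by $pT^{p-1}=\lambda$, and put
$D_s=\{|x_1|^s+|x_2|^s\le1\}$. Locally uniformly,
$$
T^{-p}V(Tx)\to|x_1|^p+|x_2|^p,\qquad
\lambda^{-1}V_{x_j}(Tx)\to|x_j|^{p-1}\operatorname{sign}x_j .
$$
So the extremum points, divided by $T$, are bounded and accumulate in
$D_{2p-2}\subset D_p$. Considering the maximum points, we see that a
subsequence of $K/T$ converges to a compact convex set
$K_\infty\subset D_p$.

Since $\int_{\partial K}\kappa=2\pi$, it follows from \eqref{kappa} that for
each $\theta<1$ the length of $\partial K\cap\theta TD_{2p-2}$ is
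$O(1/\lambda)$. If this set were nonempty for arbitrarily large $m$, an arc
of length $1$ would lie in $\theta'TD_{2p-2}$ for a fixed
$\theta'\in(\theta,1)$, which is impossible. Hence
$K_\infty\supset D_{2p-2}$, and $K_\infty\supset D_1$ by convexity.

Since $2p-2<1$, the set $D_{2p-2}$ can meet $\partial K_\infty$ only at
$\pm e_1$ and $\pm e_2$. So the rescaled minimum points accumulate there, and
$T^{-p}\min_{\partial K}V\to1$. Therefore $K_\infty=D_p$. At the point of
$\partial K$ on the positive diagonal we then have
$$
\lambda^{-1}\nabla V\cdot\nu\to2^{\frac1p-\frac12}>1,
$$
which contradicts \eqref{kappa}.
\end{proof}

\end{document}
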